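\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cocat}{cocat}
\DeclareMathOperator{\Cocat}{Cocat}
\DeclareMathOperator{\epfl}{epfl}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
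\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\crM}{\mathscr{M}}
\newcommand{\crN}{\mathscr{N}}

\title[Strong cocategory and cocategory]{Strong cocategory and
Lusternik-Schnirelmann cocategory of rational spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The strong cocategory of a space $X$ is the least number of principal fibrations needed to build $X$ from a point. Ganea's cocategory is the least number needed to build a space dominating $X$. These invariants are the Eckmann-Hilton duals of cone-length and Lusternik-Schnirelmann category. By a theorem of F.~Takens from 1970, the latter two differ by at most one. N.~Dupont, and then P.-E.~Parent and D.~Tanr\'e, realized the difference one with rational spaces. We prove that the dual of Takens' theorem is false, and that no additive constant can repair it: whenever $3\leq k\leq n\leq 2k-3$, there is a rational space of cocategory $k$ and strong cocategory $n$. We also show that strong cocategory is at most twice cocategory. The factor $2$ is therefore optimal.
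\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and background}

\begin{quote}
We define the two invariants, recall what is known about their duals, and state the result. General references are \cite{CLOT} for category and \cite{FHT} for rational homotopy theory.
\end{quote}

Spaces and maps are pointed, and spaces are replaced by CW approximations when necessary. A map $E'\to E$ is \emph{principal} if it is, up to weak equivalence, the homotopy fibre of some map $E\to K$. No condition is imposed on $K$.

\begin{definition}[Ganea \cite{Ganea60}]\label{def:cocat}
The \emph{cocategory} of a space is defined by induction. We have $\cocat X=0$ if $X$ is contractible. We have $\cocat X\leq n$ if $X$ is a homotopy retract of a space $E'$ admitting a principal map $E'\to E$ with $\cocat E\leq n-1$.
\end{definition}

Cocategory is a nilpotency class for spaces. In particular, if $\cocat X\leq n$, all iterated Whitehead products of $n+1$ elements vanish in $X$ (\cite[Theorem 2.12]{Ganea60} and \cite[Theorem 4.6]{BG}). Leaving out the retractions gives a second invariant.

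\begin{definition}\label{def:Cocat}
The \emph{strong cocategory} $\Cocat X$ is the least $n$ for which there is a tower of principal maps
$$X\simeq Y_n\longrightarrow Y_{n-1}\longrightarrow\cdots\longrightarrow Y_0\simeq *.$$
\end{definition}

The duals of these two numbers are the Lusternik-Schnirelmann category $\cat X$ and the strong category, or cone-length, $\Cl X$ (\cite{Ganea67,Cornea}). Their relation is well understood. Takens \cite{Takens} proved
\begin{equation}\label{eq:takens}
\cat X\leq \Cl X\leq \cat X+1.
\end{equation}
Lemaire and Sigrist \cite{LS} conjectured that $\cat X=\Cl X$ for rational spaces, by which we always mean simply connected ones. F\'elix and Thomas \cite{FT} proved this in category $2$. Dupont \cite{Dupont} found a counterexample in category $3$, and Parent and Tanr\'e \cite{PT} found one in each category $k\geq 3$. Examples relying on torsion are due to Stanley \cite{Stanley}.

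\medskip
The proof of \eqref{eq:takens} works with coverings and does not dualize. This leaves two questions.
\begin{enumerate}[(1)]
\item Does every space satisfy $\Cocat X\leq\cocat X+1$?
\item Does every rational space satisfy $\Cocat X=\cocat X$?
\end{enumerate}
To our knowledge, neither has been answered. The difference one certainly occurs: the sphere $S^7$ is an H-space, hence a retract of a loop space, but it is not a loop space. Earlier comparisons concern other variants of Definition~\ref{def:cocat}, such as those of Hopkins \cite{Hopkins}, Sba\"{\i} \cite{Sbai} and Hovey \cite{Hovey}. For instance, Hovey showed that Sba\"{\i}'s rational invariant differs from Ganea's (see also \cite{Yau}). The closest to Definition~\ref{def:Cocat} is the invariant $\epfl$ of Costoya, Scherer and Viruel \cite{CSV}, for which the fibres in the tower must be infinite loop spaces.

Dualizing a telescope argument of Hardie \cite{Hardie} gives a much weaker bound than \eqref{eq:takens}.

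\begin{proposition}\label{prop:upper}
A space $X$ satisfies $\cocat X\leq k$ if, and only if, it is a homotopy retract of a space $Y$ with $\Cocat Y\leq k$. Moreover,
$$\cocat X\leq \Cocat X\leq 2\cocat X.$$
\end{proposition}

We answer both questions in the negative, by showing that this weaker bound is sharp up to an additive constant.

\begin{maintheorem}
For all integers $k$ and $n$ with $3\leq k\leq n\leq 2k-3$, there is a rational space $X$, with $\dim\pi_*(X)<\infty$, such that
$$\cocat X=k\quad\text{and}\quad \Cocat X=n.$$
\end{maintheorem}

So (2) fails in every cocategory $k\geq 4$, and (1) fails in every cocategory $k\geq 5$. No inequality $\Cocat\leq c\cdot\cocat+c'$ holds with $c<2$. The lower bound applies to all towers: their terms need not be rational, nilpotent or of finite type.

\medskip
Our construction resembles the device of \cite{Dupont,PT}. There, an element of high filtration is traded for a new generator of low filtration, at the price of a spare sphere. Removing one sphere costs one step. We make a similar trade along a whole chain of elements, and prove that doing without the spare generators almost doubles the length. This requires a different obstruction from the cup-length argument of \cite{Dupont,PT}. A tower of length $n$ forces a certain endomorphism to have a representative whose $n$-th power is strictly zero, and we show that no such representative exists.

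Section~\ref{sec:models} contains the proof of Proposition~\ref{prop:upper} and the facts on models that we need. The trade is carried out in Section~\ref{sec:retract}, and the examples are defined in Section~\ref{sec:examples}. We compute the obstruction in Section~\ref{sec:obstruction} and apply it to towers of spaces in Section~\ref{sec:proof}.

\medskip
{\sc Notation:} The ground field is $\Q$. We write cdga for commutative differential graded algebra, and dgl for differential graded Lie algebra concentrated in lower degrees $\geq 1$. Algebras and modules have upper gradings, a lower degree $q$ counting as an upper degree $-q$. The degree of $a$ is $|a|$, the graded dual of $V$ is $\sharp V$, and $s$ is the suspension. For $V=\bigoplus_{i\geq1}V_{(i)}$, the sums of the terms of index $\leq i$ and $<i$ are $V_{\leq(i)}$ and $V_{<(i)}$. We put $(p,q]=\{p+1,\dots,q\}$. The data of the examples are collected in Remark~\ref{rem:recap}.

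\section{Towers and their algebraic models}\label{sec:models}

\begin{quote}
After proving the general upper bound, we explain how principal maps appear in the models of Sullivan and of Quillen. We then introduce a length for differential modules.
\end{quote}

Principal maps are stable under products and under homotopy pullback. All fibre products in the next proof are homotopy pullbacks.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By induction on $k$, a homotopy retract of a space with $\Cocat\leq k$ has $\cocat\leq k$. For the converse, let $X$ be a homotopy retract of the fibre of $E\to K$, with $\cocat E\leq k-1$. By induction there is a homotopy retraction $E''\to E$ with $\Cocat E''\leq k-1$. The fibre $Y$ of the composite $E''\to E\to K$ dominates $X$ and has $\Cocat Y\leq k$.

Now let $i\colon X\to Y$ and $r\colon Y\to X$ satisfy $ri\simeq\mathrm{id}$, with $\Cocat Y\leq k$. The inverse sequence $\cdots\to X\to Y\to X\to Y$ has homotopy limit $X$. Hence $X$ is the homotopy limit of copies of $Y$ along $ir$. Put $Z=\prod_{a\geq 0}Y$. Then $X\to Z$ is the homotopy pullback of the diagonal $Z\to Z\times Z$ along
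$$Z\to Z\times Z,\qquad (y_a)_a\mapsto\big((y_a)_a,(ir\,y_{a+1})_a\big).$$
Taking products gives a tower $Z=Z_k\to\cdots\to Z_0\simeq *$, where $Z_a$ is the fibre of a map $Z_{a-1}\to K_a$. The diagonal of $Z$ factors as
$$Z\simeq Z\times_{Z_k}Z\longrightarrow Z\times_{Z_{k-1}}Z\longrightarrow\cdots\longrightarrow Z\times_{Z_0}Z\simeq Z\times Z.$$
Each arrow is a pullback of a map $Z_a\to Z_a\times_{Z_{a-1}}Z_a\simeq Z_a\times\Omega K_a$. This map is the fibre of the projection to $\Omega K_a$, so it is principal. Thus $X\to Z$ and $Z\to *$ are both composites of $k$ principal maps.
\end{proof}

Let $\Lambda V$ be a Sullivan algebra with $V$ finite dimensional and concentrated in degrees $\geq 2$. Its realization $\langle\Lambda V\rangle$ is a rational space with finite dimensional homotopy. If $\Lambda V$ is minimal, then $\pi_*\langle\Lambda V\rangle=\sharp V$, and Whitehead products are dual to the quadratic part of $d$ (\cite[\S\S 13, 17]{FHT}).

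\begin{definition}\label{def:decomposition}
A \emph{decomposition of length $k$} of $\Lambda V$ is a splitting $V=V_{(1)}\oplus\dots\oplus V_{(k)}$ with $dV_{(i)}\subset\Lambda V_{<(i)}$ for all $i$. The elements of $V_{(i)}$ have \emph{filtered degree} $i$.
\end{definition}

In this situation, $\langle\Lambda V_{\leq(i)}\rangle$ is the fibre of a map from $\langle\Lambda V_{<(i)}\rangle$ to a product of Eilenberg-Mac~Lane spaces. Hence $\Cocat\langle\Lambda V\rangle\leq k$.

\medskip
An arbitrary tower need not have this form, and its terms need not have finite type. For such towers we use Lie models, through the following known results.

\begin{enumerate}[(Q1)]
\item The dgl's form a model category. Weak equivalences are the quasi-isomorphisms, fibrations are the maps that are onto in degrees $\geq2$, and free dgl's are cofibrant. Its homotopy category is equivalent to the rational homotopy category of all simply connected spaces, by an equivalence preserving fibration sequences (\cite{Quillen}).
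\item Let $A$ be a cdga of finite type with $A^0=\Q$ and $A^1=0$. Quillen's construction $\cL(\sharp A)$ is a free dgl of finite type. With $\cC^*$ the Chevalley-Eilenberg cochain functor, the natural map $\cC^*\cL(\sharp A)\to A$ is a quasi-isomorphism (\cite[\S\S 22, 23]{FHT}). The dgl $\cL(\sharp\Lambda V)$ corresponds to $\langle\Lambda V\rangle$ under the equivalence of (Q1) (\cite{Majewski}).
\end{enumerate}

Write $\widetilde E$ for the universal cover of the base point component of $E$.

\begin{lemma}\label{lem:ideal}
If $E'\to E$ is principal, then $\widetilde{E'}\to\widetilde E$ is modelled by the inclusion of a differential ideal $J$ in a dgl $L$.
\end{lemma}

\begin{proof}
Let $E'$ be the fibre of $E\to K$. Then $\widetilde{E'}$ is the universal cover of the fibre of $\widetilde E\to\widetilde K$. In other words, it is the fibre of this map among simply connected spaces, and this remains true after rationalization. Model $\widetilde E\to\widetilde K$ by a fibration with domain $L$, and let $J$ be its kernel.
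\end{proof}

A \emph{test algebra} is a finite dimensional cdga $A$ with $A^0=\Q$ and $A^1=0$. An \emph{$A$-module} is a $\mathbb Z$-graded differential left module, with no finiteness condition.

\begin{definition}\label{def:len}
A \emph{decomposition of length $n$} of an $A$-module $(A\otimes W,d)$ is a splitting $W=W_{(1)}\oplus\dots\oplus W_{(n)}$ with $dW_{(i)}\subset A\otimes W_{<(i)}$ for all $i$. For any $A$-module $N$, we let $\len N$ be the least $n$ such that $N$ is quasi-isomorphic to a module with a decomposition of length $n$.
\end{definition}

\begin{remark}\label{rem:modules}
A module $F$ with a decomposition is semifree. So any module quasi-isomorphic to $F$ receives a quasi-isomorphism from $F$, and a quasi-isomorphism between two modules with decompositions is a homotopy equivalence (\cite[\S 6]{FHT}).

Reducing $(A\otimes W,d)$ modulo $A^+$ gives its \emph{linear part} $(W,d_1)$. A morphism $A\otimes W\to A\otimes W'$ inducing a quasi-isomorphism of linear parts is a quasi-isomorphism. This follows from the finite filtration by the ideals $A^{\geq p}$.
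\end{remark}

For a cdga morphism $\varphi\colon\Lambda V\to A$, let $\Der_\varphi(\Lambda V,A)$ be the space of linear maps $\theta$, of any degree, such that
$$\theta(yy')=\theta(y)\varphi(y')+(-1)^{|\theta||y|}\varphi(y)\theta(y').$$
It is an $A$-module with differential $\theta\mapsto d\theta-(-1)^{|\theta|}\theta d$. If $V$ has finite type, its underlying graded module is $A\otimes\sharp V$. This is the usual Andr\'e-Quillen complex of $\varphi$, see \cite{BL}.

\section{Extensions that do not raise the cocategory}\label{sec:retract}

\begin{quote}
We describe a situation in which an arbitrarily long chain of generators can be added to a Sullivan algebra while the cocategory stays at most $k$.
\end{quote}

{\sc Construction:} Let $k\geq3$ and $\ell=k-1$. Let $\Lambda U$ be a Sullivan algebra with a decomposition of length $k$, where $U$ is finite dimensional and concentrated in degrees $\geq2$. Suppose that $U_{(1)}$ contains an element $\xi$ of odd degree $\sigma+1$, and elements $x_1,\dots,x_m$ of even degrees. Suppose also that there are $h_i,g_i\in\Lambda U$ with
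\begin{equation}\label{eq:hg}
\begin{aligned}
dh_i&=x_ix_{i+1}\cdots x_{i+\ell-1} &&(1\leq i\leq m-\ell+1),\\
dg_i&=x_ih_{i+1}-h_ix_{i+\ell} &&(1\leq i\leq m-\ell).
\end{aligned}
\end{equation}
The $h_i$ are odd and the $g_i$ are even. We set
\begin{equation}\label{eq:M}
\crM=\Lambda U\otimes\Lambda(v_0,\dots,v_m),\qquad dv_0=0,\qquad dv_i=\xi\,v_{i-1}x_i.
\end{equation}
Here $|v_0|$ is even, $|v_0|\geq\ell\sigma+4$, and $|v_i|=|v_{i-1}|+|x_i|+\sigma$. With these generators, each $v_i$ requires one more step than $v_{i-1}$.

\begin{proposition}\label{prop:retract}
The cdga $\crM$ is a retract of a Sullivan algebra $\crN$ with a decomposition of length $k$. Consequently, $\cocat\langle\crM\rangle\leq k$.
\end{proposition}

\begin{proof}
Let $v$ be the row $(v_0,\dots,v_m)$. Let $x$, $h$, $g$ be the square matrices indexed by $0,\dots,m$ with entries
$$x_{i-1,i}=x_i,\qquad h_{i-1,i-1+\ell}=h_i,\qquad g_{i-1,i+\ell}=g_i,$$
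and zeros elsewhere. Then \eqref{eq:hg} and \eqref{eq:M} become
$$dh=x^\ell,\qquad dg=xh-hx,\qquad dv=\xi vx.$$

For $0\leq a\leq\ell-1$, take rows $w_a$ and $r_a$ of $m+1$ new generators, with
$$|w_{a,i}|=|v_i|-a\sigma,\qquad |r_{a,i}|=|v_i|-(a+1)\sigma-1.$$
All these degrees are at least $3$. Put $w_\ell=r_\ell=0$ and define $\crN=\Lambda U\otimes\Lambda(w_{a,i},r_{a,i})$ by
$$dw_a=\xi w_{a+1},\qquad dr_a=w_ax-w_{a+1}+\xi r_{a+1}.$$
Since $\xi^2=0$, we have $d^2w_a=0$. We also have $d^2r_{\ell-1}=0$, and for $a\leq\ell-2$,
$$d^2r_a=\xi w_{a+1}x-\xi w_{a+2}-\xi(w_{a+1}x-w_{a+2})=0.$$
Keep the decomposition of $U$. Give $w_a$ the filtered degree $\ell-a$, and $r_a$ the filtered degree $\ell-a+1$. As $\xi$ and the $x_i$ lie in $U_{(1)}$, this is a decomposition of length $\ell+1=k$.

We define algebra maps $\iota\colon\crM\to\crN$ and $\rho\colon\crN\to\crM$, equal to the identity on $\Lambda U$, by
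\begin{gather*}
\iota(v)=w_0-\xi r_0,\\
\rho(w_a)=vx^a,\qquad \rho(r_a)=0\qquad(a\leq\ell-2),\\
\rho(w_{\ell-1})=vx^{\ell-1}+\xi vh,\qquad \rho(r_{\ell-1})=vh+\xi vg.
\end{gather*}
The map $\iota$ commutes with $d$, because
$$d(w_0-\xi r_0)=\xi w_1+\xi(w_0x-w_1)=\xi\,\iota(v)\,x.$$
For $\rho$, we compute
\begin{align*}
d\rho(w_a)&=\xi vx^{a+1}=\xi\rho(w_{a+1})\qquad(a\leq\ell-2),\\
d\rho(w_{\ell-1})&=\xi vx^\ell-\xi vx^\ell=0,\\
d\rho(r_{\ell-1})&=\xi vxh+vx^\ell-\xi v(xh-hx)=\rho(w_{\ell-1})\,x,\\
\rho(dr_{\ell-2})&=vx^{\ell-1}-(vx^{\ell-1}+\xi vh)+\xi vh=0,\\
\rho(dr_a)&=vx^{a+1}-vx^{a+1}=0\qquad(a<\ell-2).
\end{align*}
So $\rho$ commutes with $d$ too. Finally $\rho\iota=\mathrm{id}$, since $\ell\geq2$. The bound on the cocategory follows from Proposition~\ref{prop:upper}.
\end{proof}

\begin{remark}
This proof resembles that of \cite[Proposition 1]{Dupont}, as presented in \cite[Section 3]{PT}. In those papers, a generator $w$ of low filtration stands in for an element $\hat\alpha$ of high filtration, and the last generator is corrected by a decomposable term. Here $w_a$ stands in for $vx^a$, and $v$ is corrected to $w_0=\iota(v)+\xi r_0$. In place of one spare sphere, we get $m+1$ spare homotopy classes, dual to the entries of $r_{\ell-1}$.
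\end{remark}

\section{Construction of the spaces $X_k$}\label{sec:examples}

\begin{quote}
We apply the construction with the $h_i$ and $g_i$ freely adjoined, and with widely spaced degrees. We also introduce the test algebra and the module that carry the obstruction.
\end{quote}

Fix $k\geq3$ and set
\begin{equation}\label{eq:constants}
\ell=k-1,\qquad \nu=2\ell-2,\qquad j=\lfloor\ell/2\rfloor+1,\qquad m=j\nu,\qquad \sigma=2m.
\end{equation}
Note that $2\leq j\leq\ell$ and $2j\leq m$. Let $U$ have the following basis:
\begin{itemize}
\item cocycles $\xi,x_1,\dots,x_m$, with $|\xi|=\sigma+1$ and $|x_i|=2^i\cdot 8m^2$;
\item elements $h_i$ and $g_i$, with the differentials \eqref{eq:hg};
\item elements $u_1,\dots,u_k$, with $|u_i|=2+(i-1)\sigma$, $du_1=0$ and $du_i=\xi u_{i-1}$.
\end{itemize}
We put $\xi$ and $x_i$ in filtered degree $1$, $h_i$ in filtered degree $2$, $g_i$ in filtered degree $3$, and $u_i$ in filtered degree $i$. This is a decomposition of length $k$.

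Choose $|v_0|$ even and larger than all the degrees occurring in $U$. Then $|v_0|\geq|u_k|+2=\ell\sigma+4$. Let $\crM_k=\Lambda V$ be the algebra \eqref{eq:M}. It is minimal, and we set $X_k=\langle\crM_k\rangle$.

\begin{theorem}\label{thm:Xk}
The space $X_k$ satisfies
$$\cocat X_k=k\quad\text{and}\quad \Cocat X_k\geq 2k-3.$$
\end{theorem}

The equality is already within reach. Proposition~\ref{prop:retract} gives $\cocat X_k\leq k$. Bracketing the class dual to $u_1$ with the class dual to $\xi$, $k-1$ times, gives the class dual to $u_k$ up to sign. This is a nonzero Whitehead product of $k$ elements, so $\cocat X_k\geq k$. It remains to exclude towers of length $\nu=2k-4$.

\medskip
Give $\Lambda(x_i,h_i)$ a multigrading by $\mathbb N^m$, identifying a subset of $\{1,\dots,m\}$ with its characteristic function. The multidegree of $x_i$ is $\{i\}$, and that of $h_i$ is $\{i,\dots,i+\ell-1\}$. The differential preserves multidegrees. Let $\cJ$ be the ideal generated by the cocycles $x_ih_{i+1}-h_ix_{i+\ell}$ and by the monomials whose multidegree has an entry $\geq2$. It is a differential ideal. We set
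$$B=\Lambda(x_i,h_i)/\cJ,\qquad A=\Lambda(\xi)\otimes B.$$
Both are test algebras. Let $B_{I,t}$ be the part of $B$ of multidegree $I$ and of word length $t$ in the $h_i$.

\begin{lemma}\label{lem:tilings}
Let $I$ be an interval with $\omega$ elements. If $t\ell>\omega$, then $B_{I,t}=0$. If $t\ell\leq\omega$, then $B_{I,t}$ has a basis consisting of one element $b_{I,t}$. These elements can be chosen so that
\begin{enumerate}[(i)]
\item $b_{(q,q'],t'}\;b_{(p,q],t}=b_{(p,q'],t+t'}$, whenever both factors are defined;
\item $db_{I,t}=b_{I,t-1}$ for $t$ odd.
\end{enumerate}
\end{lemma}

\begin{proof}
A monomial of multidegree $I$ with $t$ factors $h_i$ is a tiling of $I$ by $t$ long tiles, of length $\ell$, and by tiles of length $1$. One exists exactly when $t\ell\leq\omega$. We write each monomial with its $h_i$ in decreasing order of indices.

In this multidegree and word length, $\cJ$ is spanned by the differences of two tilings related by sliding one long tile by one place. No sign appears, since a slide preserves the order of the long tiles. Every tiling can be changed by slides into the one having all its long tiles on the left. So all tilings have the same class $b_{I,t}$. This class is nonzero, because the sum of the coefficients vanishes on each of the differences.

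Formula (i) is the juxtaposition of tilings. The differential of a tiling is an alternating sum of $t$ tilings with $t-1$ long tiles, beginning with a plus sign. This gives (ii).
\end{proof}

Let $\varphi\colon\crM_k\to A$ send $\xi$, $x_i$, $h_i$ to their classes, and $g_i$, $u_i$, $v_i$ to zero. This is a cdga morphism. No $v_i$ occurs in $dU$, each $dv_i$ is linear in the $v$'s, and $\varphi(v_i)=0$. Hence there is a splitting of $A$-modules
\begin{equation}\label{eq:splitting}
\Der_\varphi(\crM_k,A)=(A\otimes\sharp U)\oplus M,
\end{equation}
where $M$ consists of the derivations vanishing on $U$. Let $e_i\in M$ send $v_i$ to $(-1)^i$ and the other generators to zero. Then
\begin{equation}\label{eq:module}
M=A\otimes\Q(e_0,\dots,e_m),\qquad |e_i|=-|v_i|,\qquad de_{i-1}=\xi x_ie_i,\qquad de_m=0.
\end{equation}

\section{Non-existence of short decompositions for the module $M$}\label{sec:obstruction}

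\begin{quote}
We turn a short decomposition into a system of equations for endomorphisms of a free $B$-module. The degrees leave a single candidate for a solution, and it fails the last equation.
\end{quote}

\begin{proposition}\label{prop:obstruction}
The module $M$ satisfies $\len M>\nu$.
\end{proposition}

Consider any $A$-module of the form $A\otimes W$. It is the sum of $B\otimes W$ and $\xi(B\otimes W)$. For $y\in B\otimes W$, write
\begin{equation}\label{eq:chi}
dy=d'y+\xi\,\chi(y).
\end{equation}
The Leibniz rule and $d^2=0$ show that $(B\otimes W,d')$ is a $B$-module, and that $\chi$ is a $B$-linear chain map of even degree $-\sigma$. A morphism between two such $A$-modules has the form $y\mapsto f_0(y)+\xi f_1(y)$. Here $f_0$ is a morphism of $B$-modules, and
\begin{equation}\label{eq:commute}
\chi f_0-f_0\chi=d'f_1+f_1d'.
\end{equation}

For $M$, the $B$-module so obtained is $P=B\otimes\Q(e_0,\dots,e_m)$, with $d'e_i=0$. Let $(\End_BP,\partial)$ be its differential graded algebra of endomorphisms. For $t\ell\leq\omega\leq m$, define $\beta(\omega,t)\in\End_BP$ by
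$$\beta(\omega,t)(e_p)=b_{(p,p+\omega],t}\;e_{p+\omega},$$
the value being zero if $p+\omega>m$. Its degree is $-\omega\sigma-t$. The operator $\chi$ of $M$ is $\beta(1,0)$. The $e_i$ have even degree, so Lemma~\ref{lem:tilings} gives, when the terms are defined,
\begin{equation}\label{eq:beta}
\beta(\omega',t')\,\beta(\omega,t)=\beta(\omega+\omega',t+t'),\qquad
\partial\beta(\omega,t)=\beta(\omega,t-1)\quad(t\text{ odd}).
\end{equation}
For $0\leq\omega,t\leq m$, we say that an endomorphism has \emph{type $(\omega,t)$} if its degree is $-\omega\sigma-t$.

\begin{lemma}\label{lem:types}
An endomorphism of type $(\omega,t)$ sends $e_p$ into $B_{(p,p+\omega],t}\,e_{p+\omega}$, and to zero if $p+\omega>m$. In particular, it vanishes if $t\ell>\omega$. For odd $t$, the differential $\partial$ is injective on endomorphisms of type $(\omega,t)$.
\end{lemma}

\begin{proof}
Suppose that the image of $e_p$ has a nonzero component in $B_{S,t'}\,e_q$. Then $S$ is a subset of $\{1,\dots,m\}$ and $0\leq t'\leq m$. Comparing degrees gives
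$$\sum_{i\in S}|x_i|-\sum_{i\leq q}|x_i|+\sum_{i\leq p}|x_i|=(q-p-\omega)\sigma+t'-t.$$
The left side is a multiple of $8m^2$. The right side has absolute value at most $4m^2+m$. So both sides vanish. As $|t'-t|<\sigma$, we get $q=p+\omega$ and $t'=t$. Uniqueness of binary expansions then gives $S=(p,q]$. The last two assertions follow from Lemma~\ref{lem:tilings}.
\end{proof}

The equation $\chi^\nu=0$ is not preserved by homotopy equivalences. We replace it by a system that is. Let $\cF$ be the free associative algebra on generators $T_a$, $a\geq0$, and $H_a$, $a\geq1$, with
$$|T_a|=-(a\nu+1)\sigma-2a,\qquad |H_a|=-a\nu\sigma-(2a-1).$$
Let $z$ be a central variable of degree $\nu\sigma+2$, and put $T=\sum T_az^a$ and $H=\sum H_az^a$. We define a derivation $\partial$ of $\cF$, coefficient by coefficient, by
\begin{equation}\label{eq:system}
\partial T=TH-HT,\qquad \partial H=zT^\nu-H^2.
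\end{equation}
As $T$ is even and $H$ is odd, we find
\begin{align*}
\partial^2T&=(TH-HT)H+T(zT^\nu-H^2)-(zT^\nu-H^2)T+H(TH-HT)=0,\\
\partial^2H&=z(T^\nu H-HT^\nu)-(zT^\nu-H^2)H+H(zT^\nu-H^2)=0.
\end{align*}
In the order $T_0,H_1,T_1,H_2,\dots$, the differential of each generator involves only earlier ones. By induction on the generators, morphisms out of $\cF$ therefore lift through surjective quasi-isomorphisms of differential graded algebras.

\begin{lemma}\label{lem:transfer}
If $\len M\leq\nu$, there is a morphism of differential graded algebras $\cF\to\End_BP$ sending $T_0$ to $\beta(1,0)$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:modules}, there is a homotopy equivalence $f\colon A\otimes W\to M$ whose domain has a decomposition of length $\nu$. Let $P'=B\otimes W$, and let $\chi'$ be its operator \eqref{eq:chi}. This operator lowers the filtered degree, so $(\chi')^\nu=0$. Hence $T_0\mapsto\chi'$, with all other generators sent to zero, defines a morphism $\cF\to\End_B(sP')$.

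The reduction $f_0\colon P'\to P$ of $f$ modulo $\xi$ is a homotopy equivalence. So its cone $C=P\oplus sP'$ is contractible. Let $E\subset\End_BC$ be the differential subalgebra of endomorphisms preserving $P$. The map $E\to\End_B(sP')$ is onto, and its kernel $\Hom_B(C,P)$ is acyclic. We lift the morphism above to $E$, and then restrict to $P$. This gives a morphism $\cF\to\End_BP$.

The lift of $T_0$ is a chain endomorphism of $C$ inducing $\chi'$ on $sP'$. Its restriction $\gamma$ to $P$ therefore satisfies $\gamma f_0\simeq f_0\chi'$. By \eqref{eq:commute}, we also have $f_0\chi'\simeq\beta(1,0)f_0$. Thus $\gamma-\beta(1,0)$ is the boundary of an endomorphism of type $(1,1)$. Such an endomorphism is zero by Lemma~\ref{lem:types}, because $\ell\geq2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Suppose that $\len M\leq\nu$. We keep the names $T_a$ and $H_a$ for the images of the generators under the morphism of Lemma~\ref{lem:transfer}.

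For $1\leq a<j$, the endomorphism $T_a$ has type $(a\nu+1,2a)$. Since $2a\ell=a\nu+2a>a\nu+1$, it is zero. Also $T_0^\nu=\beta(\nu,0)$. The second equation of \eqref{eq:system} now gives
\begin{equation}\label{eq:recursion}
\partial H_1=\beta(\nu,0),\qquad \partial H_a=-\sum_{i=1}^{a-1}H_iH_{a-i}\quad(2\leq a\leq j).
\end{equation}
Define integers by $c_1=1$ and $c_a=-\sum_{i=1}^{a-1}c_ic_{a-i}$. The numbers $(-1)^{a-1}c_a$ satisfy the Catalan recursion, so they are positive.

For $a\leq j$, the endomorphism $H_a$ has type $(a\nu,2a-1)$. The inequality $(2a-1)\ell\leq a\nu$ is equivalent to $2a\leq\ell$, that is, to $a<j$. We distinguish the two cases.

\smallskip
$\bullet$ For $a<j$, the element $\beta(a\nu,2a-1)$ is defined. By induction on $a$, using \eqref{eq:beta}, \eqref{eq:recursion} and the injectivity of $\partial$, we obtain
$$H_a=c_a\,\beta(a\nu,2a-1).$$

$\bullet$ For $a=j$, Lemma~\ref{lem:types} gives $H_j=0$. So \eqref{eq:recursion} reads
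$$0=c_j\,\beta(m,2j-2).$$

\smallskip
But $j\leq\ell$ implies $(2j-2)\ell\leq m$. Hence $\beta(m,2j-2)$ sends $e_0$ to the nonzero element $b_{(0,m],2j-2}\,e_m$. Since $c_j\neq0$, this is a contradiction.
\end{proof}

\begin{remark}
The algebra of this section has known antecedents, although the proof does not depend on them. The operator $\chi$ and the system \eqref{eq:system} are analogues of the operators and of the higher homotopies used for complete intersections by Shamash and Eisenbud, see \cite{Eisenbud}. The relations $dh=x^\ell$ and $dg=xh-hx$ define the Ginzburg algebra \cite{Ginzburg} of the potential $x^{\ell+1}/(\ell+1)$. Catalan numbers appear in its higher products in Booth's computation for Pagoda flops \cite{Booth}.
\end{remark}

\section{The strong cocategory of $X_k$}\label{sec:proof}

\begin{quote}
We pass from a tower of spaces to a decomposition of the module of derivations, and from that module to its summand $M$. Theorem~\ref{thm:Xk} and the Main Theorem follow.
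\end{quote}

The base spaces of the maps defining a tower are arbitrary. A tower therefore does not directly provide a decomposition of a Sullivan model. It does provide one after linearization.

\begin{proposition}\label{prop:linearization}
Let $\Lambda V$ be a Sullivan algebra, with $V$ finite dimensional and concentrated in degrees $\geq2$. For every morphism $\varphi$ from $\Lambda V$ to a test algebra $A$, we have
$$\len\Der_\varphi(\Lambda V,A)\leq\Cocat\langle\Lambda V\rangle.$$
\end{proposition}

\begin{proof}
Let $G=\cL(\sharp A)$, and let $\psi\colon G\to L$ be a dgl morphism. The restriction of $\psi$ to the generators of $G$ is an element $\tau\in A^+\otimes L$ of degree $1$, satisfying $d\tau+\frac12[\tau,\tau]=0$. So we have an $A$-module
$$\Theta(L,\psi)=\big(A\otimes L,\ d+[\tau,-]\big),$$
whose linear part is the underlying complex of $L$. We establish three properties.

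\smallskip
1) \emph{Invariance.} By Remark~\ref{rem:modules}, a quasi-isomorphism $L\to L'$ under $G$ induces a quasi-isomorphism of these modules. Two homotopic maps $G\to L$ lift to a path object of $L$, whose two projections are quasi-isomorphisms. They thus give quasi-isomorphic modules. Finally, $G$ is cofibrant, so maps out of $G$ lift up to homotopy through quasi-isomorphisms. It follows that $\len\Theta(L,\psi)$ depends only on the isomorphism class of $L$ under $G$ in the homotopy category.

\smallskip
2) \emph{If $\psi$ takes its values in a differential ideal $J\subset L$, then}
$$\len\Theta(J,\psi)\leq\len\Theta(L,\psi)+1.$$
Indeed, there is an exact sequence
$$0\to\Theta(J,\psi)\to\Theta(L,\psi)\to A\otimes(L/J)\to0.$$
Since $[J,L]\subset J$, the operator $[\tau,-]$ vanishes on the quotient. So the quotient is homotopy equivalent to $A\otimes H_*(L/J)$, with zero differential on $H_*(L/J)$. Let $F\to\Theta(L,\psi)$ be a quasi-isomorphism, where $F$ has a decomposition of length $i$. Then $\Theta(J,\psi)$ is quasi-isomorphic to the desuspended cone of a morphism $F\to A\otimes H_*(L/J)$. In this cone, we put $H_*(L/J)$ in filtered degree $1$ and raise the filtered degrees of $F$ by one. This is a decomposition of length $i+1$.

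\smallskip
3) \emph{For $L=\cL(\sharp\Lambda V)$ and $\psi=\cL(\sharp\varphi)$, the module $s\Theta(L,\psi)$ is quasi-isomorphic to $\Der_\varphi(\Lambda V,A)$.}
Let $\varepsilon\colon\cC^*L\to\Lambda V$ be the quasi-isomorphism of (Q2). The algebra $\cC^*L$ is free on $\sharp sL$, and $\varphi\varepsilon$ is given on these generators by $\tau$. Restriction to the generators identifies $\Der_{\varphi\varepsilon}(\cC^*L,A)$ with $s\Theta(L,\psi)$. Under this identification, the linear part of the differential of $\cC^*L$ gives the differential of $L$, and its quadratic part gives $[\tau,-]$. Composition with $\varepsilon$ is a morphism
$$\Der_\varphi(\Lambda V,A)\to\Der_{\varphi\varepsilon}(\cC^*L,A).$$
Its linear part is dual to the map induced by $\varepsilon$ on indecomposables. A quasi-isomorphism of simply connected Sullivan algebras induces a quasi-isomorphism on indecomposables (\cite[Proposition 14.13]{FHT}). So Remark~\ref{rem:modules} applies.

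\smallskip
Now let $\langle\Lambda V\rangle\simeq Y_n\to\cdots\to Y_0\simeq*$ be a tower of principal maps. Let $L_i$ be a dgl model of $\widetilde{Y_i}$, with $L_n=\cL(\sharp\Lambda V)$ and $L_0=0$. Composing $\cL(\sharp\varphi)$ with the maps of the tower gives homotopy classes $\psi_i\colon G\to L_i$. By Lemma~\ref{lem:ideal}, each $L_i\to L_{i-1}$ is isomorphic in the homotopy category to the inclusion of an ideal. Properties 1) and 2) give $\len\Theta(L_i,\psi_i)\leq i$ by induction. Property 3) finishes the proof.
\end{proof}

A direct summand may have a greater length than the whole module, so one more step is needed. It uses the choice of $|v_0|$.

\begin{lemma}\label{lem:truncation}
With the notation of Section~\ref{sec:examples}, $\len M\leq\len\Der_\varphi(\crM_k,A)$.
\end{lemma}

\begin{proof}
Since $\crM_k=\Lambda V$ is minimal, the module $\Der_\varphi(\crM_k,A)=A\otimes\sharp V$ has linear part $(\sharp V,0)$. Ordering $\sharp V$ by degree gives it a decomposition. Let $f\colon A\otimes W\to A\otimes\sharp V$ be a quasi-isomorphism, where $A\otimes W$ has a decomposition of length $n$. Then $f$ is a homotopy equivalence, so it induces an isomorphism $H(W,d_1)\cong\sharp V$.

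Put $c=-|v_0|$. The $e_i$ have degrees $\leq c$, whereas $\sharp U$ lies in degrees $>c$. Set
$$W'=W^{<c}\oplus(W^c\cap\ker d_1).$$
As $A^1=0$, for $y\in W^q$ we have $dy-d_1y\in A\otimes W^{<q}$. So $A\otimes W'$ is a differential submodule. The subspaces $W'_{\leq(i)}=W'\cap W_{\leq(i)}$ satisfy
$$dW'_{\leq(i)}\subset(A\otimes W')\cap(A\otimes W_{<(i)})=A\otimes W'_{\leq(i-1)}.$$
Choosing complements gives a decomposition of length $n$ of $A\otimes W'$.

Restrict $f$ to $A\otimes W'$, and compose with the projection of \eqref{eq:splitting} onto $M$. Since $H(W',d_1)=H^{\leq c}(W,d_1)$, this morphism is a quasi-isomorphism on linear parts. It is therefore a quasi-isomorphism, and $\len M\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Xk}]
The cocategory was computed in Section~\ref{sec:examples}. Proposition~\ref{prop:linearization}, Lemma~\ref{lem:truncation} and Proposition~\ref{prop:obstruction} give, in this order,
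\[\Cocat X_k\geq\len\Der_\varphi(\crM_k,A)\geq\len M\geq\nu+1=2k-3.\qedhere\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $0\leq q\leq m$, let $X_{k,q}$ be the realization of $\Lambda U\otimes\Lambda(v_0,\dots,v_q)$. Proposition~\ref{prop:retract}, with $q$ in place of $m$, gives $\cocat X_{k,q}\leq k$. The generators $u_i$ give the reverse inequality, as they did for $X_k$.

The model of $X_{k,0}$ has a decomposition of length $k$, so $\Cocat X_{k,0}=k$. For $q\geq1$, the space $X_{k,q}$ is the fibre of a map $X_{k,q-1}\to K(\Q,|v_q|+1)$. Hence
$$\Cocat X_{k,q}\leq\Cocat X_{k,q-1}+1.$$
Finally, $\Cocat X_{k,m}\geq2k-3$ by Theorem~\ref{thm:Xk}. So every integer $n$ with $k\leq n\leq2k-3$ is the strong cocategory of some $X_{k,q}$.
\end{proof}

\begin{remark}
The tower of $\langle\crN\rangle$ has products of Eilenberg-Mac~Lane spaces as fibres, and $\Cocat\leq\epfl$ by definition. So a rational space with $\epfl\leq k$ can have a retract with $\epfl\geq2k-3$. In particular, the gap in the inequality $\cocat\leq\epfl$ of \cite{CSV} is unbounded on rational spaces.

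For $k\geq3$, the largest strong cocategory of a space of cocategory $k$ lies between $2k-3$ and $2k$. We have not determined which of these four values it takes.
\end{remark}

\begin{remark}\label{rem:recap}
Here are the constants, degrees and differentials that define $X_k$.
\begin{equation*}
\left\{
\begin{aligned}
&\ell=k-1,\quad \nu=2k-4,\quad j=\lfloor\ell/2\rfloor+1,\quad m=j\nu,\quad \sigma=2m,\\
&|\xi|=\sigma+1,\quad |x_i|=2^i\cdot8m^2,\quad d\xi=dx_i=0,\\
&dh_i=x_i\cdots x_{i+\ell-1},\quad dg_i=x_ih_{i+1}-h_ix_{i+\ell},\\
&|u_1|=2,\quad du_1=0,\quad du_i=\xi u_{i-1}\quad(2\leq i\leq k),\\
&|v_0|\text{ even and above all degrees of }U,\quad dv_0=0,\quad dv_i=\xi v_{i-1}x_i\quad(1\leq i\leq m).
\end{aligned}
\right.
\end{equation*}
\end{remark}

\end{document}
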